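# A Short Proof of the Hardness of Reconfiguring Spanning Trees with Few Leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge flip exchanges one edge of a spanning tree for another. Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki and Wasa proved that, for every fixed $k\ge 3$, it is PSPACE-complete to decide whether two spanning trees are joined by edge flips through trees with at most $k$ leaves. We give a short proof by a direct reduction from the reconfiguration of satisfying assignments. It also covers $k=2$, the reconfiguration of Hamiltonian paths, which they left open.

We then shorten the proof of their companion theorem, that the problem with at least $k$ leaves is PSPACE-complete on bipartite, split and planar graphs.

## 1 Introduction

In a reconfiguration problem, one must move between two solutions of an instance by small changes, holding a solution at every step. We refer to [9] for the general framework and to [8] for a survey.

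Here the solutions are the spanning trees of a graph. Two of them are *adjacent* if one is obtained from the other by an *edge flip*, that is, by deleting one edge and adding a different one. A *transformation* is a sequence of spanning trees, each adjacent to the next. By the exchange property of matroid bases, any two spanning trees are joined by a transformation [9]. Bousquet et al. [1] studied what happens when the number of leaves is constrained.

**Spanning Tree with At Most $k$ Leaves**
**Input:** A graph and two of its spanning trees, each with at most $k$ leaves.
**Output:** Whether some transformation between them uses only trees with at most $k$ leaves.

**Spanning Tree with Many Leaves**
**Input:** A graph, an integer $k$, and two spanning trees, each with at least $k$ leaves.
**Output:** Whether some transformation between them uses only trees with at least $k$ leaves.

A transformation can be guessed one tree at a time, so both problems are in NPSPACE $=$ PSPACE. Only hardness needs a proof.

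**Our results.** Our main purpose is to give a simple proof of the following theorem.

**Theorem 1.** *For every fixed $k\ge 2$, Spanning Tree with At Most $k$ Leaves is PSPACE-complete.*

For $k\ge3$ this is proved in [1], and we know of no other proof. That proof takes the classical reduction from Vertex Cover to Hamiltonian Path [4], with its twelve-vertex gadgets, and studies the spanning trees with three leaves of the resulting graph. The third leaf and the branching node may lie anywhere. Long case analyses are therefore needed to bound the size of the vertex cover encoded by a tree and to control the effect of a flip on it.

We avoid these analyses by working only with Hamiltonian paths that have a prescribed first vertex. Such a path has no branching node, and every flip takes place at its last vertex. In our reduction each variable is a path and each clause is a cycle. The clauses are enforced by the fact that a tree contains no cycle. The case $k=2$ was left open in [1], and to our knowledge it is new.

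The other hardness theorem of [1] also has a short proof. Here we keep the planar construction of [1] and simplify its analysis, so that one argument handles all the graph classes. This part is independent of Theorem 1.

**Theorem 2.** *Spanning Tree with Many Leaves is PSPACE-complete on planar bipartite graphs and on split graphs.*

We do not revisit the polynomial-time algorithms of [1].

**Related work.** The authors of [1] later proved PSPACE-completeness for spanning trees of maximum degree at most $d$, for every $d\ge3$ [2]. Theorem 1 supplies the case $d=2$. Kazazi [10] recently gave sufficient conditions for all Hamiltonian paths of a graph to be joined by flips. PSPACE-completeness is also known for two other kinds of moves: exchanging two edges of a Hamiltonian cycle [13], and sliding a path that need not be spanning [3].

Several of our tools are borrowed. The flips of a Hamiltonian path with a fixed first vertex are Pósa's rotations [12], and the count in Lemma 4 is the one behind Thomason's lollipop argument [14]. Lemma 7 is the greedy sorting of burnt pancakes (see [5]). Forcing an edge by subdividing it, and storing a bit in the alternate edges of a path, are standard in NP-hardness proofs. From [1] we take the plan of permuting subpaths and then pushing a change along a chain, as well as the use of pendant vertices to raise $k$. The planar construction of [1] is itself adapted from [11].

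**Definitions.** Graphs are finite and simple. A vertex of a tree is a *leaf* if it has degree one, and an *internal node* otherwise. In a graph with a distinguished vertex $r$, a *rooted path* is a Hamiltonian path starting at $r$. Its last vertex is its *free end*.

## 2 Spanning trees with few leaves

We reduce from the following problem, which we call *SAT-reconfiguration*.

**Theorem 3** (Gopalan, Kolaitis, Maneva and Papadimitriou [6, Lemma 3.6]). *Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether one can be turned into the other by changing one variable at a time, with the formula satisfied throughout.*

We build a graph in which rooted paths simulate satisfying assignments. The free end waits in a large clique. To change a variable, it runs along a path representing that variable and returns to the clique. Section 2.4 converts rooted paths into trees with at most $k$ leaves.

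### 2.1 The reduction

Let $\varphi=C_1\wedge\dots\wedge C_m$, with $m\ge 1$. After dropping repeated literals and tautological clauses, we may assume that no variable occurs twice in a clause. To *link* two vertices is to join them by a path of length two through a new vertex, the *midpoint* of the link.

**Construction of $H$.**

1. For each variable $x$, create a path $W_x=x_0x_1\cdots x_{4m}$, the *wire* of $x$. The edge $x_ix_{i+1}$ has *value* $i\bmod 2$. The vertices $x_1,\dots,x_{4m-1}$ are *inner*.

2. If $C_j$ contains the literal $x$, its *literal edge* is $x_{4j-2}x_{4j-1}$. If $C_j$ contains $\neg x$, its literal edge is $x_{4j-3}x_{4j-2}$. In both cases the value of the edge is the value of $x$ that makes the literal false. Let $a_1b_1,\dots,a_qb_q$ be the literal edges of $C_j$. Link $b_i$ to $a_{i+1}$ for every $i$, with indices modulo $q$. These links and literal edges form the *clause cycle* $D_j$.

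3. Call a wire vertex *loose* if it lies on no clause cycle. Link every loose vertex $v$ to a new vertex $v'$. These links are *pendant*.

4. Add a root $r$. Let $K$ consist of $r$, all the vertices $v'$, and both ends of every wire. Make $K$ a clique.

```
 K        K                          K
 :        :                          :
x0 --0-- x1 --1-- x2 ==0== x3 --1-- x4 -- ...
                   :        :
         y0 --0-- y1 ==1== y2 --0-- y3 --1-- y4 -- ...
          :                          :        :
          K                          K        K
```

*Figure 1. The clause $C_1=x\vee\neg y$. Literal edges are doubled, links are dotted, and the letters K stand for distinct vertices of the clique. The vertices $x_0$ and $y_0$ are also in $K$.*

Every wire vertex is an end of exactly one link. An inner vertex has degree three in $H$: it meets its link and two wire edges. Since the vertices $x_{4j}$ are loose, the clause cycles are disjoint and their union is an induced subgraph of $H$.

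### 2.2 Basic properties of $H$

**Lemma 4.** *The rooted paths adjacent to a rooted path $P=u_1\cdots u_N$ are exactly the paths*
$$u_1\cdots u_i\,u_Nu_{N-1}\cdots u_{i+1}\qquad\text{with } u_iu_N\in E(H)\setminus E(P).$$
*In particular, there are $\deg_H(u_N)-1$ of them.*

*Proof.* These paths are clearly adjacent to $P$. Conversely, suppose that a flip gives the rooted path $P-e+f$. Only $u_N$ can have a larger degree in this path than in $P$. Some end of $f$ is not an end of $e$, so $f=u_iu_N$ for some $i$. Then $e$ contains $u_i$ and lies on the cycle of $P+f$. Hence $e=u_iu_{i+1}$. ∎

Such a flip is a *rotation*. It adds an edge at the old free end and deletes an edge at the new free end, and these two edges share a vertex.

For an assignment $\alpha$, let $F_\alpha$ be the spanning subgraph of $H$ formed by all the links and, for each variable $x$, the edges of $W_x$ of value $\alpha(x)$. In $F_\alpha$ the vertices outside $K$ have degree two, those of $K$ have degree at most two, and $r$ is the only isolated vertex.

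**Lemma 5.**
*(a) $F_\alpha$ is acyclic if and only if $\alpha$ satisfies $\varphi$.*
*(b) If two satisfying assignments $\alpha,\beta$ differ exactly in $x$, then no path of $F_\alpha-E(W_x)$ joins two distinct vertices of $W_x$.*

*Proof.* Let $Q$ be either a cycle of $F_\alpha$, or a path of $F_\alpha-E(W_x)$ between two distinct vertices of $W_x$. Pendant links are dead ends in $F_\alpha$, so $Q$ uses none of their edges. Apart from its pendant link, a loose vertex meets at most one edge of $F_\alpha$, and that edge lies on its own wire. So $Q$ can neither pass through a loose vertex nor end at one. Thus all vertices of $Q$ lie on clause cycles. As the union of these cycles is induced, $Q$ is contained in a single $D_j$.

(a) It follows that every cycle of $F_\alpha$ is a clause cycle. By the choice of the literal edges, $D_j\subseteq F_\alpha$ exactly when $\alpha$ makes all literals of $C_j$ false.

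(b) Such a path would be $D_j$ minus its literal edge on $W_x$. The path lies in both $F_\alpha$ and $F_\beta$, and the missing edge lies in one of them. That graph then contains $D_j$, contrary to (a). ∎

Let $\alpha$ satisfy $\varphi$. By (a), the components of $F_\alpha$ are paths with their ends in $K$. We call them *pieces*. An *$\alpha$-path* is a rooted path containing $F_\alpha$. Since $K$ is a clique, the $\alpha$-paths are exactly the paths obtained by starting with the piece $r$ and concatenating the other pieces, in any order and each in either direction. In particular, an $\alpha$-path can be computed in polynomial time, and every $\alpha$-path has its free end in $K$.

### 2.3 Reconfiguration hardness

Throughout this subsection, $\alpha$ and $\beta$ are satisfying assignments.

#### 2.3.1 Path reconfiguration to SAT-reconfiguration

**Lemma 6.** *If rotations turn an $\alpha$-path into a $\beta$-path, then $(\varphi,\alpha,\beta)$ is a yes-instance of SAT-reconfiguration.*

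*Proof.* Let $P_0,\dots,P_\ell$ be a shortest sequence of rotations between the two paths, and let $z_i$ be the free end of $P_i$. We have $z_0,z_\ell\in K$. If some $z_i$ were a midpoint, it would have degree two in $H$, and Lemma 4 would give $P_{i-1}=P_{i+1}$, contrary to minimality. So no $z_i$ is a midpoint, and therefore every $P_i$ contains every link.

Suppose that $z_i\in K$. Then each inner vertex has degree two in $P_i$, so exactly one of its two wire edges is in $P_i$. Hence $P_i$ uses alternate edges of every wire, and it contains $F_{\gamma_i}$ for a unique assignment $\gamma_i$. This assignment satisfies $\varphi$ by Lemma 5(a). Moreover, $\gamma_0=\alpha$ and $\gamma_\ell=\beta$.

Let $p<q$ be consecutive among the indices $i$ with $z_i\in K$. It remains to show that $\gamma_p$ and $\gamma_q$ differ in at most one variable. A rotation alters at most one wire, because the two edges it exchanges share a vertex. For $p<i<q$, the vertex $z_i$ is an inner vertex of some wire. The rotation leading to $P_i$ deletes an edge at $z_i$, and the next rotation adds an edge at $z_i$. Neither edge belongs to a link, so both rotations alter that same wire. Hence at most one wire is altered between $P_p$ and $P_q$. ∎

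#### 2.3.2 SAT-reconfiguration to path reconfiguration

**Lemma 7.** *Any two $\alpha$-paths are joined by rotations.*

*Proof.* Since $K$ is a clique, one rotation reverses the part of an $\alpha$-path that begins with any chosen piece other than $r$. We put the pieces into their target positions from left to right. Let $A$ be the piece that should come next. Reverse the part beginning with $A$, so that $A$ is last. Reverse $A$ alone if necessary, so that its direction is opposite to the desired one. Finally, reverse everything after the pieces already placed. ∎

**Lemma 8.** *If $\alpha$ and $\beta$ differ in exactly one variable $x$, then some $\alpha$-path and some $\beta$-path are joined by rotations.*

*Proof.* Rotations are reversible, so we may assume that $\alpha(x)=1$. The edges of $W_x$ in $F_\alpha$ are then $x_{2i-1}x_{2i}$ for $1\le i\le 2m$. For $0\le i\le 2m$, let $A_i$ be the piece of $F_\alpha$ containing $x_{2i}$. By Lemma 5(b), the vertices of $W_x$ lie in distinct components of $F_\alpha-E(W_x)$, so the pieces $A_i$ are distinct. Also, $x_0$ is an end of $A_0$. We can therefore choose an $\alpha$-path that finishes with
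$$A_{2m},\ A_{2m-1},\ \dots,\ A_1,\ A_0,$$
has free end $x_0$, and visits $x_{2i-1}$ just before $x_{2i}$ for each $i\ge1$.

For $i=1,\dots,2m$ in turn, add $x_{2i-2}x_{2i-1}$ and delete $x_{2i-1}x_{2i}$. We claim that before step $i$ the free end is $x_{2i-2}$ and the path is unchanged up to the end of $A_i$. This holds for $i=1$. If it holds for $i$, then step $i$ is a rotation. It makes $x_{2i}$ the free end and reverses only what follows $x_{2i-1}$, so the claim holds for $i+1$.

These rotations replace the edges of $W_x$ of value $1$ by those of value $0$, and change no other edge. The result is a $\beta$-path. ∎

### 2.4 Spanning trees with more leaves

*Proof of Theorem 1.* Given an instance $(\varphi,\alpha,\beta)$ of SAT-reconfiguration, construct in polynomial time the graph $H$, an $\alpha$-path $P_{\mathsf s}$ and a $\beta$-path $P_{\mathsf t}$. By Lemmas 6, 7 and 8, the instance is positive if and only if $P_{\mathsf s}$ and $P_{\mathsf t}$ are joined by rotations. By Lemma 4, this means that they are joined by edge flips through rooted paths.

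Obtain $H_k$ from $H$ by attaching $k-1\ge1$ new vertices of degree one to $r$. A spanning tree of $H_k$ consists of the $k-1$ new edges and a spanning tree $T$ of $H$. It has at most $k$ leaves if and only if $T$ has at most one leaf other than $r$, that is, if and only if $T$ is a rooted path. The new edges are never flipped. So $H_k$, with the two trees extending $P_{\mathsf s}$ and $P_{\mathsf t}$, is an equivalent instance of Spanning Tree with At Most $k$ Leaves. Theorem 3 completes the proof. ∎

## 3 Spanning trees with many leaves

Two vertex covers are *adjacent* if one is obtained from the other by exchanging a single vertex. As in [1], we start from the following result, which is usually stated for the complementary independent sets.

**Theorem 9** (Hearn and Demaine [7]). *Given a planar graph and two minimum vertex covers, it is PSPACE-hard to decide whether they are joined by a sequence of minimum vertex covers, each adjacent to the next.*

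**The reduction.** Let $G=(V,E)$ be a plane graph whose minimum vertex covers have size $\tau\ge1$. The graph $G'$ contains the set $V$, a vertex $w_e$ adjacent to both ends of $e$ for each $e\in E$, and a set $Z$ of *hubs*, each with its own neighbor of degree one. We complete it in one of two ways.

- Take one hub for each face of $G$, adjacent to the vertices of $V$ on the boundary of that face. Then $G'$ is planar. It is also bipartite, with the hubs and the vertices $w_e$ forming one side.
- Take a single hub and make $V\cup Z$ a clique. Then $G'$ is split.

In both cases every vertex of $V$ has a neighbor in $Z$, and the following holds.

$(*)$ *If $S\subseteq V$ covers all edges of $G$ but at most one, then $G'[Z\cup S]$ is connected.*

This is clear in the split case. In the planar case, the dual of $G$ is connected, and it is bridgeless because $G$ has no loop. So any two faces are joined by a sequence of faces that crosses only covered edges. The hubs on the two sides of a covered edge have a common neighbor in $S$, which proves $(*)$.

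Set $k=|V(G')|-|Z|-\tau$. Call a spanning tree of $G'$ *feasible* if it has at least $k$ leaves, that is, at most $|Z|+\tau$ internal nodes.

**Lemma 10.** *The set of internal nodes of a feasible tree $T$ is $Z\cup C(T)$ for some minimum vertex cover $C(T)$ of $G$. Every minimum vertex cover arises in this way. Two feasible trees with the same cover are joined by a transformation through feasible trees.*

*Proof.* Every hub is internal. For $e\in E$, the path of $T$ from $w_e$ to a hub passes through an end of $e$. So the internal nodes in $V$ form a vertex cover, and the first assertion follows by counting.

Given a minimum vertex cover $C$, take a spanning tree of $G'[Z\cup C]$, which exists by $(*)$, and attach every other vertex to it as a leaf. This gives a feasible tree with cover $C$, and every feasible tree with cover $C$ has this form. To pass between two of them, apply the exchange property inside $G'[Z\cup C]$ and then reattach the leaves one at a time. ∎

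*Proof of Theorem 2.* Given two minimum vertex covers of $G$, compute a feasible tree for each as in Lemma 10. By that lemma and Theorem 9, it suffices to prove two statements.

*Adjacent feasible trees $T,T'$ have equal or adjacent covers.* Let $u\in C(T')\setminus C(T)$. Since $C(T')$ is minimum, some edge $e=uv$ of $G$ has $v\notin C(T')$. In both trees, $w_e$ is a leaf attached to an internal node. This node is $u$ in $T'$ and $v$ in $T$. So $uw_e$ is the edge added by the flip, and there is at most one such $u$.

*Adjacent minimum vertex covers $S\cup\{u\}$ and $S\cup\{v\}$ are the covers of two adjacent feasible trees.* Since $|S|<\tau$, some edge is not covered by $S$, and it can only be $uv$. By $(*)$, the graph $G'[Z\cup S]$ has a spanning tree. Attach every other vertex except $w_{uv}$ to it as a leaf. Attaching $w_{uv}$ to $u$, or to $v$, gives the two trees. ∎

## 4 Still open – Sparse graphs

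Lemma 7 relies on the large clique $K$. Our proof therefore does not decide whether Theorem 1 remains true on planar graphs or on graphs of bounded degree.

## References

[1] N. Bousquet, T. Ito, Y. Kobayashi, H. Mizuta, P. Ouvrard, A. Suzuki and K. Wasa. Reconfiguration of spanning trees with many or few leaves. *ESA 2020*. arXiv:2006.14309.

[2] N. Bousquet, T. Ito, Y. Kobayashi, H. Mizuta, P. Ouvrard, A. Suzuki and K. Wasa. Reconfiguration of spanning trees with degree constraint or diameter constraint. *STACS 2022*. arXiv:2201.04354.

[3] E. D. Demaine, D. Eppstein, A. Hesterberg, K. Jain, A. Lubiw, R. Uehara and Y. Uno. Reconfiguring undirected paths. *WADS 2019*. arXiv:1905.00518.

[4] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[5] W. H. Gates and C. H. Papadimitriou. Bounds for sorting by prefix reversal. *Discrete Math.* 27:47–57, 1979.

[6] P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38:2330–2355, 2009.

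[7] R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.* 343:72–96, 2005.

[8] J. van den Heuvel. The complexity of change. In *Surveys in Combinatorics 2013*. arXiv:1312.2816.

[9] T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara and Y. Uno. On the complexity of reconfiguration problems. *Theoret. Comput. Sci.* 412:1054–1065, 2011.

[10] A. Kazazi. Reconfiguration of Hamiltonian paths in graphs with a spanning squared path. arXiv:2610.05068, 2026.

[11] H. Mizuta, T. Hatanaka, T. Ito and X. Zhou. Reconfiguration of minimum Steiner trees via vertex exchanges. *MFCS 2019*.

[12] L. Pósa. Hamiltonian circuits in random graphs. *Discrete Math.* 14:359–364, 1976.

[13] A. Takaoka. Complexity of Hamiltonian cycle reconfiguration. *Algorithms* 11(9):140, 2018.

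[14] A. G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. *Ann. Discrete Math.* 3:259–268, 1978.
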